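\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\steps}{\xrightarrow{*}}
\newcommand{\TWO}{\textsf{2EXPSPACE}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\lb}[1]{\mathord{\langle_{#1}}}
\newcommand{\mb}[1]{\mathord{|_{#1}}}
\newcommand{\rb}[1]{\mathord{\rangle_{#1}}}

\title{Verification of Immediate Observation Population Protocols\\ over Ordered Agents}
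\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a population protocol, finite-state agents interact in pairs and compute by reaching a stable consensus. The protocol is well-specified if every input determines a unique consensus. It is an immediate observation (IO) protocol if each interaction changes the state of only one agent. Esparza, Ganty, Majumdar and Weil-Kennedy (CONCUR 2018) showed that well specification of IO protocols has elementary complexity.

Blondin et al.\ (2026) considered agents that are totally ordered and can compare their positions. Well specification then becomes undecidable for general protocols. For IO protocols they could prove decidability only under a conjecture.

We settle the problem: well specification and correctness of IO protocols over ordered agents are decidable, and both are \TWO-complete. The upper bound follows from a structure theorem. The reachability relation of every such protocol is effectively regular, and even definable in two-variable first-order logic. As consequences, the first-order theory of reachability is decidable, the smallest population on which a protocol fails has at most triply exponential size, and this size can be necessary. Decidability extends to protocols with ordered data.
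\end{abstract}

\section{Introduction}

Population protocols \cite{AADFP06} model computation by large groups of identical finite-state agents. Agents meet in pairs and update their states, and every state carries an opinion, $0$ or $1$. A protocol is \emph{well-specified} if, for every initial configuration, all fair executions end in a lasting consensus on the same value. It then computes the predicate that maps each initial configuration to this value.

Checking this property is a parameterized verification problem, since it concerns populations of all sizes. The problem is decidable, but as hard as Petri net reachability \cite{EGLM17}, which is not primitive recursive \cite{CO21,Ler21}. Esparza, Ganty, Majumdar and Weil-Kennedy \cite{EGMW18} found that the situation is much better for the \emph{immediate observation} (IO) protocols of \cite{AAER07}, where an agent moves by observing another agent that stays as it is. They proved that counting sets, the Boolean combinations of threshold constraints, are closed under forward and backward reachability, and derived an \textsf{EXPSPACE} algorithm. The problem was later shown to be \textsf{PSPACE}-complete \cite{ERW19}.

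These results concern agents that have no identity. Real agents often carry identifiers, and it is natural to ask how much of the theory survives. If agents carry data that can be tested for equality \cite{BL23}, well specification is undecidable in general, but decidable for IO protocols \cite{BGKMWW24}. Blondin, Cadilhac, Courchesne, Guillou, Mascle and Vialard \cite{BCCGMV26} consider totally ordered agents, so that configurations are words and protocols compute languages. They prove that IO protocols with order tests compute exactly the languages of two-variable first-order logic. They also prove that well specification is undecidable for general protocols with order tests, and for IO protocols with successor tests. For IO protocols with order tests they obtain decidability only under a conjecture, which they leave open.

In this paper we show that the problem is decidable and determine its complexity: it is \TWO-complete (Theorem~\ref{thm:main}). The same holds for the correctness problem, which asks whether a protocol computes a given regular language. The algorithm rests on a description of the whole reachability relation. Write a pair of configurations as one word, whose $i$-th letter consists of the first and the last state of agent $i$. We prove that the words describing executions form a regular language, accepted by a deterministic automaton of doubly exponential size and definable in two-variable logic (Theorem~\ref{thm:regular}). Safety properties of linear arrays with existential guards can be checked by well-quasi-order methods \cite{ADHR07}. Well specification needs more, because it asks whether \emph{every} agent can be brought to agree.

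Our starting point is the pruning technique of Esparza, Raskin and Weil-Kennedy \cite{ERW19}. Without order, many agents with the same first and last state can be replaced by one agent per state $q$. This agent imitates the first visitor of $q$, waits in $q$, and then imitates the last visitor. With order this fails, since an agent can only imitate another one if it has the same witnesses on the same sides. An execution may be a wave in which every agent depends on its neighbours in both directions. We therefore prune each direction separately. Taking all observations to the right for granted, we show that polynomially many agents can supply everything needed on the left. We do the same in the other direction, and let the two groups justify each other.

For the lower bound we show that an IO protocol can compare two bit strings of exponential length, although it can never make sure that an agent has left a state. The strings serve as addresses in a tiling of doubly exponential width. Nested addresses go back to Stockmeyer \cite{Sto74}, and describing faulty encodings by patterns is a standard way to prove hardness of universality, see for example \cite{KMT17}. The construction is given in the appendix.

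\section{Immediate Observation Protocols over Ordered Agents}

\subsection{Protocol Schemes}

An \emph{ordered IO scheme} consists of a finite set $Q$ of states and a set of \emph{rules} of the forms
\[
p \xmapsto{\triangleleft q} p', \qquad p \xmapsto{\triangleright q} p', \qquad p \mapsto p', \qquad\text{where } p,p',q\in Q \text{ and } p\neq p'.
\]
We write $s=|Q|$ and assume $s\geq 2$. A \emph{configuration} is a word over $Q$, and its positions are the \emph{agents}. A rule of the first form lets an agent move from $p$ to $p'$ if some agent to its left is in state $q$. For the second form, the observed agent must be to the right. Rules of the third form are \emph{spontaneous} and need no observation. They are only a convenience: with at least two agents, such a rule has the same effect as $2s$ observing rules. The protocols of \cite{EGMW18} are those in which every observation is allowed on both sides.

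We write $C\to C'$ if $C'$ results from $C$ by one move of one agent, and $\steps$ for the reflexive and transitive closure. For a set $S$ of configurations, $\post^*(S)$ contains the configurations reachable from $S$, and $\pre^*(S)$ those that can reach $S$. Exchanging $p$ and $p'$ in every rule gives the \emph{reversed} scheme, in which $C'\steps C$ holds iff $C\steps C'$ holds in the original one.

An execution $C_0\to C_1\to\cdots$ is \emph{fair} if it ends in a configuration without successors, or if it is infinite and every step from a configuration that occurs infinitely often is taken infinitely often.

\subsection{Population Protocols}

An \emph{ordered IO protocol} is a scheme together with input states $\Sigma\subseteq Q$ and an output function $O\colon Q\to\{0,1\}$. The set $\I$ of \emph{initial configurations} consists of the words over $\Sigma$ of length at least two. (Admitting a single agent would not affect our results.) A configuration is a \emph{$b$-consensus} if all its states have output $b$, and a \emph{dissensus} if both outputs occur. An execution \emph{stabilizes to $b$} if from some point on all its configurations are $b$-consensuses.

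The protocol is \emph{well-specified} if for every $C\in\I$ there is a $b$ such that all fair executions from $C$ stabilize to $b$. It then \emph{computes} the language of all $C\in\I$ with $b=1$. The \emph{well specification problem} asks whether a given protocol is well-specified. The \emph{correctness problem} asks whether it computes $L\cap\I$, where $L$ is given by a finite automaton.

For example, take inputs $a,b$ with output $1$ and a state $\bot$ with output $0$. Let $a\xmapsto{\triangleleft b}\bot$, and let every agent that observes $\bot$ move to $\bot$. This protocol computes $a^*b^*\cap\I$.

\section{Pattern Sets and Rich Words}

A \emph{pattern} is an expression $A_0^*a_1A_1^*\cdots a_mA_m^*$, where $m\geq0$, the $a_i$ are letters and the $A_i$ are possibly empty sets of letters. A \emph{pattern set} is a finite union of languages of patterns. These sets were introduced into verification in \cite{BMT07}, and they will play the role of the counting sets of \cite{EGMW18}. They are closed under union, intersection, and images and preimages under letter-to-letter maps. We use the following classical result.

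\begin{theorem}[\cite{PW97,TW98}, see also \cite{DGK08}]\label{thm:da}
For a regular language $L$ the following are equivalent.
\begin{enumerate}
\item $L$ and its complement are pattern sets.
\item $L$ is definable in first-order logic over $<$ with two variables.
\item There is $m\geq1$ such that, for all words $\alpha,\beta,x,y,z$, we have $\alpha(xyz)^my(xyz)^m\beta\in L$ iff $\alpha(xyz)^m\beta\in L$.
\end{enumerate}
\end{theorem}

We call such languages \emph{DA languages}. Let $\alp(w)$ denote the set of letters occurring in $w$.

\begin{definition}
A nonempty word $w$ is \emph{$m$-rich} if $w=w_1\cdots w_m$ with $\alp(w_i)=\alp(w)$ for all $i$.
\end{definition}

Merging two factors shows that an $(m+1)$-rich word is also $m$-rich.

\begin{lemma}\label{lem:rich}
Let $m,k\geq1$. Every word of length at least $m^k$ with at most $k$ distinct letters has an $m$-rich factor.
\end{lemma}
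\begin{proof}
Cut the word into $m$ factors of length at least $m^{k-1}$. If each of them contains all letters of the word, the word is $m$-rich. This is always the case for $k=1$. Otherwise some factor has at most $k-1$ distinct letters, and we use induction.
\end{proof}

\section{Reachability Sets of Ordered IO Protocols}

Fix an ordered IO scheme. Let $\Gamma=Q\times Q$, and call its elements \emph{types}. We study the language
\[
\Reach=\{(p_1,q_1)\cdots(p_n,q_n)\in\Gamma^* \mid p_1\cdots p_n\steps q_1\cdots q_n\}.
\]
First we describe executions agent by agent. Then we show that a rich factor can replace any other factor over the same letters, if suitable margins are kept. This yields an automaton for $\Reach$.

\subsection{Histories}

Fix a time horizon $T$. A \emph{trajectory} $\tau$ is a sequence of states $\tau(0),\ldots,\tau(T)$ together with a rule from $\tau(t-1)$ to $\tau(t)$ for every step $t\in\{1,\ldots,T\}$ at which these two states differ. Its \emph{type} is $(\tau(0),\tau(T))$. Its \emph{left demands}, \emph{right demands} and \emph{supply} are
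\begin{align*}
L(\tau)&=\{(q,t)\mid \text{the rule at step $t$ observes $q$ on the left}\},\\
R(\tau)&=\{(q,t)\mid \text{the rule at step $t$ observes $q$ on the right}\},\\
S(\tau)&=\{(q,t)\mid \tau(t-1)=\tau(t)=q\}.
\end{align*}
We extend $L$, $R$ and $S$ to lists of trajectories by taking unions. A \emph{history} is a list $\tau_1,\ldots,\tau_n$ such that for every $i$
\[
L(\tau_i)\subseteq S(\tau_1,\ldots,\tau_{i-1})\qquad\text{and}\qquad R(\tau_i)\subseteq S(\tau_{i+1},\ldots,\tau_n).
\]

\begin{lemma}\label{lem:history}
A word belongs to $\Reach$ iff it is the sequence of types of some history.
\end{lemma}
\begin{proof}
An execution is a history in which one agent moves at each step. Conversely, the moves at step $t$ of a history can be executed one after the other, in any order, because each observed agent stays in its state during that step.
\end{proof}

Suppose that $\tau$ and $\tau'$ have the same type, and that $\tau(t)=\tau'(t')=q$ with $t\leq t'$. We can \emph{splice} them: follow $\tau$ until time $t$, wait in $q$ until time $t'$, and then follow $\tau'$. The result has the same type, and each of its demands is a demand of $\tau$ or of $\tau'$.

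\subsection{Pruning in One Direction}

Let $E\subseteq Q\times\{1,\ldots,T\}$. A list $\tau_1,\ldots,\tau_n$ is \emph{left-supported by $E$} if $L(\tau_i)\subseteq E\cup S(\tau_1,\ldots,\tau_{i-1})$ for all $i$. Right demands are not constrained. The next lemma is the core of the upper bound. Observe that its bound depends on neither $n$ nor $T$.

\begin{lemma}\label{lem:prune}
For every list $\tau_1,\ldots,\tau_n$ that is left-supported by $E$, there is a list $H$ of at most $3s^9$ trajectories, also left-supported by $E$, such that
\begin{enumerate}
\item every member of $H$ has the type of some $\tau_j$;
\item $R(H)\subseteq R(\tau_1,\ldots,\tau_n)$;
\item $S(H)\supseteq S(\tau_1,\ldots,\tau_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{node} is a pair $(\gamma,q)\in\Gamma\times Q$, so there are $N=s^3$ nodes. A trajectory is \emph{at} $(\gamma,q)$ at time $t$ if it has type $\gamma$ and is in state $q$ at time $t$. For a node $u$ visited by one of $\tau_1,\ldots,\tau_k$, let $f_k(u)$ and $\ell_k(u)$ be the first and the last time at which one of them is at $u$. Define
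\[
P_k=\{(u,v)\mid u,v \text{ are visited by } \tau_1,\ldots,\tau_k \text{ and } f_k(u)\leq\ell_k(v)\}.
\]
We have $\emptyset=P_0\subseteq P_1\subseteq\cdots\subseteq P_n$, and at most $N^2$ of these inclusions are strict.

We build $H$ by appending trajectories to the empty list, keeping it left-supported by $E$. Every appended trajectory has the type of some $\tau_j$, and each of its moves is made by some $\tau_j$ at the same step with the same rule. So (1) and (2) will hold.

Say that $H$ \emph{covers} $k$ if, for every node $u$ visited by $\tau_1,\ldots,\tau_k$, some member of $H$ is at $u$ throughout $[f_k(u),\ell_k(u)]$. In that case $S(H)\supseteq S(\tau_1,\ldots,\tau_k)$. The empty list covers $0$, and it suffices to cover $n$.

\medskip\noindent\textbf{Claim 1.} If $H$ covers $k$, then appending at most $N$ trajectories makes it cover $k+1$.

Let $u$ be visited by $\tau_{k+1}$. Consider $\tau_{k+1}$ and the member of $H$ that covers $u$, if there is one. One of them is at $u$ at time $f_{k+1}(u)$, and one of them is at $u$ at time $\ell_{k+1}(u)$. Append their splice. Its left demands lie in $E\cup S(H)$, since this holds for the members of $H$ and since $L(\tau_{k+1})\subseteq E\cup S(\tau_1,\ldots,\tau_k)$.

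\medskip\noindent\textbf{Claim 2.} If $H$ covers $k$, and $P_{k'}=P_k$ for some $k'>k$, then appending at most $2N$ trajectories makes it cover $k'$.

Write $f,\ell$ for $f_{k'},\ell_{k'}$. The pairs $(u,u)$ show that $\tau_1,\ldots,\tau_k$ and $\tau_1,\ldots,\tau_{k'}$ visit the same nodes. We make two passes over these nodes.

The first pass handles them by increasing $f(u)$, and provides a member $g_u$ of $H$ that is at $u$ throughout $[f(u),\ell_k(u)]$. If $f(u)=f_k(u)$, there already is one. Otherwise let $t=f(u)<f_k(u)$. Then $t>0$, because a node visited at time $0$ is visited at time $0$ by all trajectories of its type. So some $\tau_j$ with $j\leq k'$ moves from a node $u'$ to $u$ at step $t$. Since $f(u')<t$, the node $u'$ has been handled. Define $g_u$ as follows:
\begin{quote}
follow $g_{u'}$ until time $f(u')$; wait at $u'$; make the move of $\tau_j$ at step $t$; wait at $u$ until time $\ell_k(u)$; then follow the member of $H$ that covers $u$ for $k$.
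\end{quote}
Only the move at step $t$ can have a left demand that is not already met. Suppose it has a left demand $(q,t)\notin E$. Then some $\tau_i$ with $i<j$ is at a node $v$ with state $q$ at times $t-1$ and $t$. So $f(v)<t$, and $v$ has been handled. Moreover $f(u)=t\leq\ell(v)$, so $(u,v)\in P_{k'}=P_k$. This gives
\[
t<f_k(u)\leq\ell_k(v).
\]
Hence $g_v$ is at $v$ at times $t-1$ and $t$, and supplies $(q,t)$. We can append $g_u$.

The second pass handles the nodes by decreasing $\ell(u)$, and provides a member $h_u$ that is at $u$ throughout $[f(u),\ell(u)]$. If $\ell(u)=\ell_k(u)$, take $g_u$. Otherwise $\ell(u)<T$, by the same argument as for time $0$. So some $\tau_j$ with $j\leq k'$ moves from $u$ to a node $u'$ at step $t=\ell(u)+1$. Since $\ell(u')\geq t$, the node $u'$ has been handled. Define $h_u$ as follows:
\begin{quote}
follow $g_u$ until time $f(u)$; wait at $u$; make the move of $\tau_j$ at step $t$; wait at $u'$ until time $\ell(u')$; then follow $h_{u'}$.
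\end{quote}
If this move has a left demand $(q,t)\notin E$, there is again a node $v$ with state $q$ and $f(v)<t\leq\ell(v)$. As $\ell(v)>\ell(u)$, it has been handled, and $h_v$ supplies $(q,t)$. We can append $h_u$. This proves the claim.

\medskip
Apply Claim 1 at each strict inclusion $P_k\subsetneq P_{k+1}$, and Claim 2 to the maximal stretch of equalities that follows it. The inclusion $P_0\subseteq P_1$ is strict, so this covers $n$. It uses at most $N^2\cdot3N=3s^9$ trajectories.
\end{proof}

By symmetry, the lemma also holds with left and right exchanged.

\subsection{Replacing a Factor by a Rich Word}

For the rest of the section let $r=6s^9$.

\begin{theorem}\label{thm:replace}
Let $u,v,y\in\Gamma^+$ have the same set $A$ of letters, let $y$ be $r$-rich, and let $x\in A^*$. For all $\alpha,\beta\in\Gamma^*$,
\[
\alpha\,u\,x\,v\,\beta\in\Reach\quad\text{implies}\quad\alpha\,u\,y\,v\,\beta\in\Reach .
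\]
\end{theorem}
\begin{proof}
Take a history for $\alpha uxv\beta$. Let $S_\alpha$, $S_W$ and $S_\beta$ be the supplies of the agents of $\alpha$, of the window $uxv$, and of $\beta$. The left demands of the window lie in $S_\alpha\cup S_W$, and its right demands in $S_W\cup S_\beta$.

The trajectories of the window are left-supported by $S_\alpha$. Lemma~\ref{lem:prune} gives a list $h_1,\ldots,h_m$ with $m\leq r/2$. Its mirror image, applied with $S_\beta$ to the window read from right to left, gives a list $h'_1,\ldots,h'_{m'}$ with $m'\leq r/2$. Each of the two lists supplies all of $S_W$, and all their types lie in $A$.

We build a history for $\alpha uyv\beta$. The agents of $\alpha,u,v,\beta$ keep their trajectories. Write $y=y_1\cdots y_r$ with $\alp(y_i)=A$. Give $h_i$ to an agent of the right type in $y_i$, and $h'_i$ to an agent of the right type in $y_{r+1-i}$. Every other agent in $y_1\cdots y_{r/2}$ copies the trajectory of an agent of its type in $u$. Every other agent in $y_{r/2+1}\cdots y_r$ copies the trajectory of an agent of its type in $v$.

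It remains to check that all demands are met.
\begin{itemize}
\item Consider a demand of an agent of $\alpha,u,v$ or $\beta$. If it was met by another such agent, it still is. If it was met by an agent of $x$, it lies in $S_W$. It is now met by some $h_i$, which is on the same side as $x$ was.
\item Consider an agent of $y_1\cdots y_{r/2}$. If it carries $h_i$, its left demands are met by $\alpha$ and by $h_1,\ldots,h_{i-1}$. If it copies an agent of $u$, they are met by $\alpha u$. In both cases its right demands are right demands of the old window. So they are met by $\beta$ and by the $h'_j$, all of which are to its right.
\item The agents of $y_{r/2+1}\cdots y_r$ are symmetric.
\end{itemize}
So the new list is a history, and Lemma~\ref{lem:history} applies.
\end{proof}

\subsection{The Functions $\pre^*$ and $\post^*$ Preserve Regular Sets}

\begin{theorem}\label{thm:regular}
$\Reach$ is a DA language. It is accepted by a deterministic automaton that has $2^{2^{O(s^2\log s)}}$ states and can be constructed in time $2^{2^{O(s^2\log s)}}$.
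\end{theorem}
\begin{proof}
Write $w\sim w'$ if for all $\alpha,\beta$ we have $\alpha w\beta\in\Reach$ iff $\alpha w'\beta\in\Reach$. Applying Theorem~\ref{thm:replace} in both directions gives
\begin{equation}\label{eq:swap}
uxv\sim uyv\qquad\text{whenever $x,y$ are $r$-rich and $\alp(u)=\alp(x)=\alp(y)=\alp(v)$.}
\end{equation}
In particular, an $(r+3)$-rich word $z_1z_2\cdots z_{r+3}$ is equivalent to the shorter word $z_1z_3\cdots z_{r+3}$. Let $K=(r+3)^{s^2}=2^{O(s^2\log s)}$. By Lemma~\ref{lem:rich}, every word of length $K$ can be shortened in this way.

The states of the automaton are the words over $\Gamma$ of length less than $K$, and the initial state is the empty word. From $w$, the letter $\gamma$ leads to $w\gamma$ if this word has length less than $K$, and otherwise to a shortening of it. So the current state is always equivalent to the word read so far. A state is accepting if it belongs to $\Reach$, which is decided by searching a graph of at most $s^K$ configurations.

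Finally, condition (3) of Theorem~\ref{thm:da} holds with $m=r+2$. It is trivial if $xyz$ is empty. Otherwise it is an instance of \eqref{eq:swap} with both margins equal to $xyz$.
\end{proof}

\begin{corollary}\label{cor:closure}
If $S$ is accepted by a nondeterministic automaton with $m$ states, then $\pre^*(S)$ and $\post^*(S)$ are accepted by nondeterministic automata with $m\cdot2^{2^{O(s^2\log s)}}$ states, which can be constructed in time polynomial in this bound. If $S$ is a pattern set, so are $\pre^*(S)$ and $\post^*(S)$.
\end{corollary}
\begin{proof}
Let $\pi_1,\pi_2\colon\Gamma^*\to Q^*$ be the two projections. Then $\pre^*(S)=\pi_1(\Reach\cap\pi_2^{-1}(S))$, and symmetrically for $\post^*(S)$. Both claims follow from Theorem~\ref{thm:regular}.
\end{proof}

\begin{remark}
DA languages themselves are not preserved. With the rules $a\mapsto c$ and $a\mapsto d$, the words over $\{a,b\}$ that can reach the DA language $\{a,b\}^*cd\{a,b\}^*$ are those with a factor $aa$. They do not form a DA language, since $(ab)^ma(ab)^m$ has this factor and $(ab)^m$ does not.
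\end{remark}

\section{An Algorithm for Deciding Well Specification}

Let $\ST_b$ be the set of \emph{stable $b$-consensuses}, the configurations from which only $b$-consensuses are reachable. We use the characterization of \cite{EGMW18}, whose proof does not depend on the agents being unordered.

\begin{proposition}[cf.\ \cite{EGMW18}]\label{prop:char}
A protocol is well-specified iff
\[
\post^*(\I)\subseteq\pre^*(\ST_0\cup\ST_1)\qquad\text{and}\qquad\I\cap\pre^*(\ST_0)\cap\pre^*(\ST_1)=\emptyset .
\]
It computes $L\cap\I$ iff $\post^*(\I\cap L)\subseteq\pre^*(\ST_1)$ and $\post^*(\I\setminus L)\subseteq\pre^*(\ST_0)$.
\end{proposition}
\begin{proof}
Only finitely many configurations are reachable from a given one. So a fair execution enters a bottom strongly connected component and keeps visiting all its configurations. Conversely, every reachable bottom component is entered by some fair execution. The execution stabilizes to $b$ iff the component is contained in $\ST_b$, and this holds iff it meets $\ST_b$. Both statements follow.
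\end{proof}

Computing $\ST_b$ from Corollary~\ref{cor:closure} would require complementing a nondeterministic automaton, at the cost of another exponential. The next lemma avoids this.

\begin{lemma}\label{lem:stable}
$\ST_b$ is a DA language, and a deterministic automaton for it can be constructed in time $2^{2^{O(s^2\log s)}}$.
\end{lemma}
\begin{proof}
Add three states $o,o',\bot$ to the scheme. Add the rule $q\mapsto\bot$ for every $q\in Q$, and the rule $o\xmapsto{\triangleright q}o'$ for every $q\in Q$ whose output is not $b$. No rule observes a new state. So $q_1\cdots q_n\notin\ST_b$ iff
\[
(o,o')(q_1,\bot)\cdots(q_n,\bot)
\]
belongs to the language $\Reach$ of the extended scheme. The automaton of Theorem~\ref{thm:regular} for this scheme therefore gives a deterministic automaton for $\ST_b$. Condition (3) of Theorem~\ref{thm:da} carries over in the same way.
\end{proof}

\begin{theorem}\label{thm:main}
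The well specification problem and the correctness problem for ordered IO protocols are \TWO-complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:stable} and Corollary~\ref{cor:closure}, we can construct nondeterministic automata of doubly exponential size for all sets in Proposition~\ref{prop:char}. For correctness we first determinize the automaton for $L$, which costs one exponential and stays within this bound. Inclusion and emptiness of nondeterministic automata are decidable in space polynomial in their size. So both problems are in \TWO.

Hardness is Theorem~\ref{thm:hard} in the appendix. For correctness it holds already for $L=\Sigma^*$.
\end{proof}

\subsection{Consequences}

Since $\to$ and $\steps$ are accepted by automata that read two configurations synchronously, the configuration graph with its reachability relation is an automatic structure. Such structures have a decidable first-order theory \cite{KN95}.

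\begin{corollary}
Given an ordered IO scheme and a first-order sentence over its configurations, built from $\to$, $\steps$ and regular sets, one can decide whether the sentence holds.
\end{corollary}

Blondin et al.\ \cite{BCCGMV26} proved that ordered IO protocols compute only DA languages. We obtain another proof, together with an automaton and a lower bound on the number of states of a protocol.

\begin{corollary}
The language computed by a well-specified protocol with $s$ states is a DA language, and one can construct a nondeterministic automaton with $2^{2^{O(s^2\log s)}}$ states for it. Hence $s^2\log s\in\Omega(\log\log m)$ if every such automaton needs $m$ states.
\end{corollary}
\begin{proof}
The sets $\I\cap\pre^*(\ST_1)$ and $\I\cap\pre^*(\ST_0)$ partition $\I$, and the first is the computed language. By Lemma~\ref{lem:stable} and Corollary~\ref{cor:closure}, both are pattern sets with automata of the stated size. The finitely many words of length less than two also form a pattern set.
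\end{proof}

Next we determine how large a population may be needed to expose a faulty protocol. Call an input \emph{bad} if its fair executions do not all stabilize to the same value.

\begin{corollary}
An ill-specified protocol with $s$ states has a bad input with at most $2^{2^{2^{O(s^2\log s)}}}$ agents. For infinitely many $s$ there is an ill-specified protocol with $s$ states whose bad inputs all have at least $2^{2^{2^{s^{\Omega(1)}}}}$ agents.
\end{corollary}
\begin{proof}
If a condition of Proposition~\ref{prop:char} fails, a shortest witness has length at most exponential in the size of the automata. It is reachable from a bad input of the same length.

For the second claim, apply Theorem~\ref{thm:hard} to a fixed set of tiles that implements a binary counter running from all zeros to all ones. The protocol has $k^{O(1)}$ states. Its bad inputs encode tilings of width $W=2^{2^k}$ with $2^{\Omega(W)}$ rows.
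\end{proof}

Finally, consider IO protocols with \emph{ordered data}. Each agent carries an immutable datum from an infinite linear order, and several agents may carry the same one. A rule observes another agent with a smaller, an equal, or a larger datum. A configuration is thus a word of nonempty multisets over $Q$, which we call \emph{groups}. This model combines order tests with the equality tests of \cite{BL23,BGKMWW24}.

\begin{corollary}
Well specification of IO protocols with ordered data is decidable in triply exponential space.
\end{corollary}
\begin{proof}
We first bound the size of groups, by pruning inside each group as in \cite{ERW19,BGKMWW24}. Call a set of configurations \emph{$\theta$-closed} if membership depends only on the number of agents of each state in each group, truncated at $\theta$. We claim that if $S$ is $\theta$-closed and $\theta\geq s$, then $\pre^*(S)$ is $s\theta$-closed.

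Histories are defined as before, with a third kind of demand that must be met within the same group. Take a history from $C$ into $S$, and suppose that at least $\theta$ agents of some group have type $(p,q)$. They can be replaced by any number $\theta'\geq\theta$ of agents of this type. Indeed, for each state that they visit, use the splice that stays there from the first visit to the last, and let the remaining agents copy one of the old trajectories. This creates no demand and loses no supply, and the last configuration remains in $S$. Now, if a group of $C$ has at least $s\theta$ agents in state $p$, then some type $(p,q)$ occurs at least $\theta$ times in it, and we can add an agent. If it has more than $s\theta$, then some type occurs more than $\theta$ times, and we can remove one. This proves the claim.

The set of $b$-consensuses is $s$-closed. So $\ST_b$ is $s^2$-closed and $\pre^*(\ST_b)$ is $s^3$-closed. An input is bad iff it can reach both $\ST_0$ and $\ST_1$, or can reach a configuration that can reach neither. This condition is $s^4$-closed. So if there is a bad input, there is one whose groups have at most $s^5$ agents.

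Treat each such group as a single agent, whose state is a multiset. Observations inside the group become spontaneous rules. Observing $q$ in another group becomes observing any multiset that contains $q$. This gives an ordered IO scheme with $2^{O(s\log s)}$ states. A group with mixed opinions has neither output, which does not affect Proposition~\ref{prop:char} or Lemma~\ref{lem:stable}. The initial configurations form a regular set. So the algorithm of Theorem~\ref{thm:main} applies.
\end{proof}

We do not know whether this last bound is optimal.

\begin{thebibliography}{99}\small
\bibitem{ADHR07} P.~A. Abdulla, G.~Delzanno, N.~Ben Henda, A.~Rezine. Regular model checking without transducers. \emph{TACAS}, 2007.
\bibitem{AADFP06} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, R.~Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distributed Computing} 18(4), 2006.
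\bibitem{AAER07} D.~Angluin, J.~Aspnes, D.~Eisenstat, E.~Ruppert. The computational power of population protocols. \emph{Distributed Computing} 20(4), 2007.
\bibitem{BGKMWW24} S.~van Bergerem, R.~Guttenberg, S.~Kiefer, C.~Mascle, N.~Waldburger, C.~Weil-Kennedy. Verification of population protocols with unordered data. \emph{ICALP}, 2024.
\bibitem{BCCGMV26} M.~Blondin, M.~Cadilhac, B.~Courchesne, L.~Guillou, C.~Mascle, I.~Vialard. Population protocols over ordered agents. arXiv:2605.09937, 2026.
\bibitem{BL23} M.~Blondin, F.~Ladouceur. Population protocols with unordered data. \emph{ICALP}, 2023.
\bibitem{BMT07} A.~Bouajjani, A.~Muscholl, T.~Touili. Permutation rewriting and algorithmic verification. \emph{Information and Computation} 205(2), 2007.
\bibitem{CO21} W.~Czerwi\'nski, \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. \emph{FOCS}, 2021.
\bibitem{DGK08} V.~Diekert, P.~Gastin, M.~Kufleitner. A survey on small fragments of first-order logic over finite words. \emph{Int. J. Found. Comput. Sci.} 19(3), 2008.
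\bibitem{vEB97} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}, 1997.
\bibitem{EGLM17} J.~Esparza, P.~Ganty, J.~Leroux, R.~Majumdar. Verification of population protocols. \emph{Acta Informatica} 54(2), 2017.
\bibitem{EGMW18} J.~Esparza, P.~Ganty, R.~Majumdar, C.~Weil-Kennedy. Verification of immediate observation population protocols. \emph{CONCUR}, 2018. arXiv:1807.06071.
\bibitem{ERW19} J.~Esparza, M.~Raskin, C.~Weil-Kennedy. Parameterized analysis of immediate observation Petri nets. \emph{Petri Nets}, 2019.
\bibitem{KN95} B.~Khoussainov, A.~Nerode. Automatic presentations of structures. \emph{Logic and Computational Complexity}, LNCS 960, 1995.
\bibitem{KMT17} M.~Kr\"otzsch, T.~Masopust, M.~Thomazo. Complexity of universality and related problems for partially ordered NFAs. \emph{Information and Computation} 255, 2017.
\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. \emph{FOCS}, 2021.
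\bibitem{PW97} J.-\'E. Pin, P.~Weil. Polynomial closure and unambiguous product. \emph{Theory of Computing Systems} 30(4), 1997.
\bibitem{Sto74} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.
\bibitem{TW98} D.~Th\'erien, T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. \emph{STOC}, 1998.
\end{thebibliography}

\appendix
\section{A \TWO{} Lower Bound}

We reduce from corridor tiling. An instance consists of a finite set of tiles, a horizontal and a vertical compatibility relation, four sets of tiles allowed on the four borders, and a number $k\geq1$ in unary. A \emph{solution} is a rectangular array with $W=2^{2^k}$ columns and any positive number of rows that respects these constraints. Deciding whether there is a solution is \TWO-complete, by the standard simulation in which rows are configurations of a space-bounded Turing machine \cite{vEB97}.

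\begin{theorem}\label{thm:hard}
Given an instance, one can construct in polynomial time an ordered IO protocol with the following property. If an input encodes a solution, then no fair execution from it stabilizes. From every other input, all fair executions stabilize to $1$.
\end{theorem}

The protocol searches its input for an error, and stabilizes only once it has found one. We describe this search first, then the encoding, and then the comparison of addresses. When a rule is said to observe some component of a state, it stands for one rule per state with that component.

\subsection{Tests}

A \emph{test} over an alphabet $\Sigma$ consists of
\begin{itemize}
\item a finite set of \emph{labels}, each carrying a letter of $\Sigma$, and a set of \emph{forbidden} pairs of labels;
\item an ordered IO scheme $\mathcal B$ in which every state has a label that no rule changes;
\item a start state $\iota(\lambda)$ with label $\lambda$ for every $\lambda$, and a set of \emph{target} states.
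\end{itemize}
A word $a_1\cdots a_n$ \emph{passes} the test if there are labels $\lambda_i$ carrying $a_i$ such that no pair $(\lambda_i,\lambda_j)$ with $i<j$ is forbidden, and $\iota(\lambda_1)\cdots\iota(\lambda_n)$ can reach in $\mathcal B$ a configuration containing a target state.

\begin{lemma}\label{lem:test}
Given a test in which every letter is carried by some label, one can construct in polynomial time a protocol with one input state per letter such that, for every word $w$ of length at least two: if $w$ passes, all fair executions from $w$ stabilize to $1$; otherwise, none stabilizes.
\end{lemma}
\begin{proof}
The states are an \emph{alarm} state for every letter, the states of $\mathcal B$, and a \emph{finished} state for every label. Every state thus carries a letter, which will never change. The alarm states are the input states. Finished states have output $1$, and all others have output $0$. The rules are the following.
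\begin{enumerate}
\item An agent that observes an alarm, on either side, may move to any state with its letter.
\item An agent in an alarm state may move spontaneously to any target state with its letter.
\item The rules of $\mathcal B$ may be used \emph{in reverse}. An agent in $\iota(\lambda)$ may move spontaneously to the finished state $\lambda$.
\item An agent in a state of $\mathcal B$ may move spontaneously to its alarm state. So may a finished agent $\lambda'$ that observes a finished agent $\lambda$ on its left, if $(\lambda,\lambda')$ is forbidden.
\end{enumerate}
Call a configuration \emph{final} if all agents are finished and no forbidden pair occurs. A final configuration is a $1$-consensus without successors. Every other configuration contains an alarm, or can raise one by rule 4.

Suppose that $w$ passes. Then $\mathcal B$ leads from the start states of a suitable labelling to a configuration $D$ in which some agent $i$ is in a target state. From any configuration with letters $w$ that contains an alarm, we can proceed as follows. Make agent $i$ an alarm by rule 1, if it is not one. Move all other agents to their states in $D$ by rule 1, and then agent $i$ by rule 2. Run $\mathcal B$ backwards and finish all agents. So every configuration reachable from $w$ can reach a final one, and every fair execution ends in a final one.

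Conversely, suppose that a final configuration is reachable from $w$. Consider the last step of the execution that starts from a configuration containing an alarm. It removes the only alarm, so it uses rule 2 and produces a target state. All later steps use rule 3. Read this part of the execution backwards, and identify each finished state $\lambda$ with $\iota(\lambda)$. The result shows that $w$ passes.

So if $w$ does not pass, every reachable configuration can reach one with an alarm. By rule 1 another agent can then become finished, which gives a dissensus. Hence no fair execution stabilizes.
\end{proof}

Tests are closed under union: take their disjoint union, and forbid all pairs of labels from different tests.

Every pattern $A_0^*a_1A_1^*\cdots a_mA_m^*$ with $m\geq1$ has a test of polynomial size. A label is a letter together with a \emph{zone} in $\{0,\ldots,2m\}$. Zone $2i$ admits the letters of $A_i$, and zone $2i-1$ admits only $a_i$. We forbid a zone to precede a smaller one, and an odd zone to precede itself. The agent of one chosen odd zone, the \emph{checker}, observes the other odd zones one after the other and then enters a target state. The successful labellings are exactly the ways of matching the word against the pattern.

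\subsection{Encoding a Tiling}

A \emph{tree} of level $0$ is a bit. A tree of level $j\in\{1,\ldots,k\}$ is a word
\[
\lb j\;u\;\mb j\;v\;\rb j
\]
where $u,v$ are trees of level $j-1$, its two \emph{children}. An \emph{address} is a tree of level $k$. Its $2^k$ bits, the \emph{leaves}, denote a number below $W$, least significant bit first. Let $B$ be the set of letters used in addresses.

A \emph{cell} is an address followed by a tile, and a \emph{row} is a nonempty sequence of cells. A word is \emph{well-formed} if it has the shape
\[
c_0c_1\cdots c_k\;\#\;\mathit{row}\;\#\;\cdots\;\#\;\mathit{row}\;\#
\]
with at least one row, where $c_0,\ldots,c_k,\#$ are new letters. It \emph{encodes a solution} if the addresses in each row are $0,\ldots,W-1$ in this order, and its tiles form a solution. Let $\Sigma$ be the whole alphabet, and let $M=\Sigma\setminus\{\#\}$.

A word of length at least two fails to encode a solution iff it has one of the following errors, where $t,t'$ range over tiles.
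\begin{description}
\item[(E1)] It does not start with $c_0$; or it does not end with a factor $t\#$; or it has a factor of length two that occurs in no well-formed word; or, for some $j$, it has a factor $\lb j\,z\,\rb j$ or $\mb j\,z\,\mb j$ where $z$ contains none of $\lb j,\mb j,\rb j$.
\item[(E2)] It has a factor in $\#B^*1$ or in $0B^*t\#$. That is, a row starts or ends with a wrong address.
\item[(E3)] It has a factor in $tB^*t'$ with $t,t'$ horizontally incompatible; or it lies in $\Sigma^*\#B^*t\Sigma^*$, $\Sigma^*t\#\Sigma^*$, $M^*\#M^*t\Sigma^*$ or $\Sigma^*tM^*\#$ for a tile $t$ that is not allowed in the first column, last column, first row or last row, respectively.
\item[(E4)] It matches $\Sigma^*\,\lb kB^*\,t\,\lb kB^*\,t'\,\Sigma^*$, and the two displayed addresses $x_1,x_2$ satisfy $x_2\neq x_1+1$.
\item[(E5)] It matches $\Sigma^*\,\lb kB^*\,t\,M^*\#M^*\,\lb kB^*\,t'\,\Sigma^*$ with $t,t'$ vertically incompatible, and the two displayed addresses are equal.
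\end{description}
To see that (E1) describes exactly the words that are not well-formed, consider a word without this error. By induction on $j$, every $\lb j$ starts a tree of level $j$. Indeed, the factors of length two force a tree of level $j-1$ after $\lb j$, followed by $\mb j$ or $\rb j$, and $\rb j$ is excluded. They then force a second such tree, followed by $\mb j$ or $\rb j$, and now $\mb j$ is excluded. The rest of the shape is forced by the first letter, the last two letters, and the factors of length two.

Errors (E1)--(E3) are unions of polynomially many patterns, so they have tests. It remains to test (E4) and (E5) on well-formed words.

\subsection{Comparing Two Addresses}

The relations $x_2\neq x_1+1$ and $x_1=x_2$ are accepted by fixed deterministic automata that read pairs of bits. Fix one of them, and a pattern from (E4) or (E5). We extend the test for this pattern, choosing the agent of the first tile as the checker. Its zones identify the agents of the two addresses. The checker now has one more thing to observe before it enters a target state, namely that agent $c_0$ has accepted.

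\paragraph{The clock.}
The agents $c_1,\ldots,c_k$ store a binary counter, initially zero, and $c_0$ stores the state of the automaton. Agent $c_0$ runs through \emph{epochs}. At the start of an epoch it guesses a pair of bits and feeds it to the automaton. It \emph{shows} this pair until it spontaneously ends the epoch. Then it increments the counter, by observing $c_j$ for $j=1,2,\ldots$ in turn.
\begin{itemize}
\item If $c_j$ holds $1$, then $c_0$ enters $\st{reset}_j$. On observing this, $c_j$ changes to $0$. On observing that change, $c_0$ continues with $j+1$.
\item If $c_j$ holds $0$, then $c_0$ enters $\st{set}_j$. On observing this, $c_j$ changes to $1$. On observing that change, $c_0$ starts the next epoch.
\end{itemize}
After resetting $c_k$, agent $c_0$ starts no further epoch.

Each of these agents is unique in a well-formed word. So a complete run of the clock has epochs $1,\ldots,2^k$. Between epochs $i$ and $i+1$, agent $c_0$ visits $\st{set}_j$ for exactly one index $j=j(i)$. This index is the level of the smallest subtree of an address that contains leaves $i$ and $i+1$. Thus, for a subtree of level $j\geq1$ with leaves $a,\ldots,b$ whose first child ends with leaf $m$:
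\begin{equation}\label{eq:ruler}
j(m)=j;\qquad j(i)<j\ \text{ for } a\leq i<b,\ i\neq m;\qquad j(a-1),\,j(b)>j\ \text{ when defined.}
\end{equation}

\paragraph{The readers.}
The \emph{head} of a tree is its first letter, and has the level of the tree. The letters $\mb j$ and $\rb j$ are the \emph{delimiters} of level $j$. Each of them \emph{closes} the subtree of level $j-1$ that directly precedes it.

The agents of each of the two addresses make the following moves, in the order listed. They observe $c_0$ on their left. All their other observations are \emph{to the right and within their own address}.
\begin{itemize}
\item $\mb j$ becomes $\st{open}$ on observing an open delimiter of level $j+1$, or spontaneously if $j=k$. It then becomes $\st{passed}$ on observing a done head of level $j-1$. A passed agent still counts as open.
\item $\rb j$ becomes $\st{ready}$ on observing an open delimiter of level $j+1$, or spontaneously if $j=k$. It then becomes $\st{open}$ on observing $\st{set}_j$.
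\item A leaf becomes $\st{ready}$ on observing an open delimiter of level $1$. It then becomes $\st{done}$ on observing that $c_0$ shows the leaf's own bit for its address.
\item $\lb j$ observes a done head of level $j-1$, then observes $\st{set}_j$, and then becomes $\st{done}$ on observing a passed $\mb j$.
\end{itemize}
Finally, $c_0$ \emph{accepts} after the last epoch if the automaton is in an accepting state and $c_0$ observes that the heads of both addresses are done.

Agents never leave the conditions open and done, so old signals remain visible. The next proof shows that they do no harm: they always lie too far to the left to be of use.

\begin{lemma}\label{lem:compare}
Consider a well-formed word, labelled by a match of the pattern. Agent $c_0$ can accept iff the two addresses satisfy the relation.
\end{lemma}
\begin{proof}
Fix an execution and one of the two addresses. Say that something happens \emph{by $i$} if it happens before epoch $i+1$ starts. For $i=2^k$ this is no restriction.

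\medskip\noindent\textbf{Claim 1.} A delimiter that closes a subtree with first leaf $a$ is open only after epoch $a-1$ has ended. (For $a=1$ this says nothing.)

We use downward induction on the level. Let $v$ be a subtree of level $j$ with first leaf $a$, whose first child ends with leaf $m$. If $j<k$, each of the two delimiters of $v$ starts by observing an open delimiter of level $j+1$ on its right. That delimiter closes $v$ or a later subtree, so epoch $a-1$ has ended. If $j=k$, then $a=1$. This proves the claim for $\mb j$. Agent $\rb j$ must afterwards observe $\st{set}_j$. By \eqref{eq:ruler}, it cannot do so before epoch $m$ has ended, and it closes the subtree with first leaf $m+1$.

\medskip\noindent\textbf{Claim 2.} If the head of a subtree $v$ with last leaf $b$ is done by $i$, then $i\geq b$. If it is done by $b$, then every leaf $a$ of $v$ carries the bit shown in epoch $a$.

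We use induction on the level $j$ of $v$. If $j=0$, then $v$ is leaf $b$. It became ready by observing a delimiter that closes leaf $b$ or a later leaf. By Claim 1, epoch $b-1$ had ended at that time. So it observed its bit in an epoch between $b$ and $i$, which gives both statements.

Let $j\geq1$, and let the first child of $v$ end with leaf $m$. The head of $v$ observed a passed $\mb j$ on its right. That agent had observed, further right, the done head of a subtree $u$ of level $j-1$. So $u$ is the second child of $v$ or a later subtree, and its last leaf is at least $b$. By induction, $i\geq b$.

Now let $i=b$. By induction the last leaf of $u$ is at most $b$. So $u$ is the second child of $v$, and its leaves carry the right bits. The head of $v$ also observed, on its right, the done head of a subtree $u'$ of level $j-1$, and afterwards $\st{set}_j$. By \eqref{eq:ruler}, the last visit to $\st{set}_j$ by $b$ lies between epochs $m$ and $m+1$. So the head of $u'$ was done by $m$. By induction, the last leaf of $u'$ is at most $m$. So $u'$ is the first child of $v$, and its leaves carry the right bits too. This proves the claim.

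\medskip
If $c_0$ accepts, the heads of both addresses are done. By Claim 2 with $b=2^k$, the automaton has read exactly the two addresses. So they satisfy the relation.

Conversely, suppose that they satisfy it, and let $c_0$ show their bits in order. Before each move of $c_0$, let the readers move until none of them can. Their moves never disable one another. By downward induction on the level, a delimiter closing a subtree with first leaf $a$ is open once epoch $a$ has started and the readers have moved. So leaf $a$ is done at the end of epoch $a$. By upward induction, the head of a subtree with last leaf $b$ is done at the end of epoch $b$. Indeed, it can observe the head of its first child in epoch $m$, then $\st{set}_j$ directly after that epoch, and its own passed $\mb j$ in epoch $b$. Hence $c_0$ can accept.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
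Take the union of the pattern tests for (E1)--(E3) and the extended tests for (E4) and (E5). It has polynomial size. A word of length at least two that is not well-formed passes a test for (E1). By Lemma~\ref{lem:compare}, a well-formed word passes iff it has one of the errors (E2)--(E5). So the words of length at least two that do not pass are exactly the encodings of solutions. Lemma~\ref{lem:test} gives the protocol.
\end{proof}

If the instance has no solution, the protocol is well-specified and computes $\I$. Otherwise it is not well-specified. Since \TWO{} is closed under complement, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
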